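# Calabi's problem for harmonic forms of higher degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which closed $p$-forms on a closed oriented $n$-manifold are harmonic for some smooth Riemannian metric. For generic forms with $n\ge 19$ and $2\le p\le n-3$ we give a complete answer: such a metric exists if and only if $p\le 3$ and the form is not exact. The main case is $p=3$. In degree two the method applies, without genericity, to every form whose square has no zeros on a manifold of dimension at least five.

## Statement of results

**1. Introduction.** A closed form is *intrinsically harmonic* if it is co-closed for some Riemannian metric. E. Calabi [C] proved that a closed Morse 1-form has this property exactly when a closed positive path passes through each of its regular points. He also asked whether harmonicity restricts the zeros, apart from excluding maxima and minima. Farber, Katz and Levine [FKL] showed that it does not for classes of rank one, and Honda [H1] removed the condition on the class. Calabi's criterion was extended to degree $n-1$ by Honda [H2], and to 1-forms with arbitrary zeros by Volkov [V].

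Much less is known in the degrees in between; see the survey [B]. Symplectic forms are intrinsically harmonic. Honda [H3] proved an openness theorem for 2-forms on 4-manifolds, and Volkov [V] showed that the direct analogue of Calabi's criterion fails there. We know of no earlier existence theorem for generic 3-forms.

The difficulty is visible at a single point. For a non-zero 1-form $\omega$, the forms $*_g\omega$ fill an open half-space as $g$ varies. For a 3-form they fill a curved set of dimension at most $\binom{n+1}2$ in a space of dimension $\binom n3$. So neither Calabi's convexity argument nor convex integration for open relations [G], [M] applies as it stands. We will show that, nevertheless, *exactness is the only obstruction for a generic 3-form in high dimensions*, and that the situation is reversed from degree four on.

The proof has three parts. In Sections 4–6 we show that certain approximate solutions of $d{*_g}\omega=0$ can be corrected to smooth solutions, without inverting the linearized differential operator. This uses Nash's corrugations and smoothing operators [N1], [N2], and Källén's method of absorbing errors [K]; see [IL] for a recent use of that method in Hölder regularity. In Sections 7–8 we construct approximate solutions. Calabi's closed paths are replaced by thin $p$-dimensional sheets, inside which the metric oscillates as in [G]. In Sections 9–11 we verify the algebraic hypotheses of both steps for generic 3-forms.

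**2. The main results.** Throughout, $M$ is a closed connected oriented $n$-manifold, and forms and metrics are $C^\infty$. A property is *generic* if it holds on a residual set of closed forms in the $C^\infty$ topology. Our generic sets will also be residual in each cohomology class.

**Theorem 1.** *Let $n\ge19$. A generic closed 3-form $\omega$ on $M$ is intrinsically harmonic if and only if it is not exact. Moreover, every class $c\in H^{n-3}(M;\mathbb R)$ with $\int_M[\omega]\cup c>0$ is represented by $*_g\omega$ for some metric $g$.*

In degree two the same argument needs only a condition on the rank, and the rank may vary from point to point.

**Theorem 2.** *Let $n\ge5$, and let $\omega$ be a closed 2-form such that $\omega\wedge\omega$ has no zeros. Then $\omega$ is intrinsically harmonic if and only if it is not exact. Every $c\in H^{n-2}(M;\mathbb R)$ with $\int_M[\omega]\cup c>0$ is represented by some $*_g\omega$.*

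**Theorem 3.** *Let $n\ge9$ and $4\le p\le n-3$. A generic closed $p$-form is not co-closed for any metric on any non-empty open subset of $M$.*

Theorem 3 makes a count of free functions rigorous. We recall such a count from remarks of R. Bryant on MathOverflow, and claim no novelty for the idea.

The 2-forms of rank at most two have codimension $\binom{n-2}2$, so the hypothesis of Theorem 2 is generic for $n\ge7$. The three theorems therefore give:

**Corollary 1.** *Let $n\ge19$ and $2\le p\le n-3$. A generic closed $p$-form is intrinsically harmonic if and only if $p\le3$ and it is not exact.*

They also answer the analogue of the question studied in [FKL].

**Corollary 2.** *Let $p=2$, $n\ge7$, or $p=3$, $n\ge19$. Intrinsically harmonic forms are $C^\infty$-dense in every non-zero class in $H^p(M;\mathbb R)$. Hence any pattern of degeneracies which occurs stably for a closed form in this class also occurs for a harmonic one.*

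A non-zero exact form is never harmonic, so in Theorems 1 and 2 only existence needs proof.

## The Hodge star as a function of the metric

**3.** Fix a closed $p$-form $\omega$ with $n>2p$, and a volume form. Identify a $p$-vector $\pi$ with the $(n-p)$-form given by $\alpha\wedge\pi=\alpha(\pi)\,\mathrm{vol}$, and write $E$ for the bundle of either. Let $\mathcal G\subset S^2TM$ be the bundle of positive definite tensors. For $G=\sum e_i\otimes e_i$ put
$$F(G)=\sum_{i_1<\dots<i_p}\omega(e_{i_1},\dots,e_{i_p})\,e_{i_1}\wedge\dots\wedge e_{i_p}.$$
On each fibre $F$ is a homogeneous polynomial of degree $p$. Since $n\ne2p$, we have $F(G)=*_g\omega$ for a conformal multiple $g$ of $G^{-1}$. So we are looking for a section $G$ with $F(G)$ closed.

Expand
$$F(G+H)=F(G)+LH+Q(H)+O(|H|^3),$$
with $L$ linear and $Q$ quadratic. Let $W\subset\Lambda^pT_x^*M$ be the annihilator of $\operatorname{im}L$. A covector $\xi\ne0$ is *characteristic* at $G$ if it divides some non-zero element of $W$. Dually, $\xi$ is non-characteristic exactly when
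$$E_x=\operatorname{im}L+\xi\wedge\Lambda^{n-p-1}T_x^*M.\tag{1}$$
A tensor $H$ is a *wave* if $\xi\wedge LH=0$ for some non-characteristic $\xi$.

**Definition.** A point $G\in\mathcal G_x$ is *regular* if $E_x$ is spanned by $\operatorname{im}L$ and the values of $Q$ on waves.

## From approximate to smooth solutions

**4.** Let $\mathcal R\subset\mathcal G$ be an open set of regular points. Norms and derivatives refer to a fixed background metric, and $\|\cdot\|_k$ is the $C^k$ norm.

Condition (1) is open, and where it holds the map $H\mapsto\xi\wedge LH$ has constant rank. We can therefore choose a locally finite family $\chi_j\in C_c^\infty(\mathcal R)$, functions $\varphi_j$ on $M$, and smooth tensors $H_j(G)$ defined near $\operatorname{supp}\chi_j$, such that:

* on $\operatorname{supp}\chi_j$ the covector $d\varphi_j$ is non-characteristic and $d\varphi_j\wedge LH_j=0$;
* at each point of $\mathcal R$, the space $E_x$ is spanned by $\operatorname{im}L$ and the vectors $q_j=\frac12\chi_j^2Q(H_j)$.

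Multiplying the $\varphi_j$ successively by large constants, we also arrange that $d\varphi_j\pm d\varphi_i$ is non-characteristic on $\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$ for $i<j$.

Put $D(G)=\sum q_j$. Using a smooth right inverse of $((t_j),h)\mapsto\sum t_jq_j+Lh$, we find a positive continuous function $\kappa$ on $\mathcal R$ such that
$$\sum b_j^2q_j+Lh_0=r\tag{2}$$
has a solution with $b_j>0$, depending smoothly on $(G,r)$, whenever $|r-D(G)|\le\kappa(G)$.

**5.** Given a scale $0<\ell\le1$, call a section *slow* if its $C^k$ norms are at most $A_k\ell^{-k}$ for all $k\ge0$, with constants independent of the small parameters in use. Thus $\ell\nabla$ preserves slow sections.

**Lemma 1.** *There is a continuous function $C_0$ on $\mathcal R$ with the following property. Let $G$ be a section with values in a compact set $K\subset\mathcal R$, let $|r-D(G)|\le\kappa(G)/2$, and let $a:M\to(0,1]$. Suppose that $G$, $r$ and $\ell\,d\log a$ are slow. Let $N\ge1$, let $\mu>0$ be small, and put $\lambda=1/(\ell\mu)$. Then there are a symmetric tensor $u$ and a form $\Psi$ satisfying, pointwise,*
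$$|u|\le C_0(G)a,\qquad |\nabla^ku|+\lambda|\nabla^k\Psi|\le C'_k\,a\lambda^k,$$
$$|F(G+u)-F(G)-a^2r-d\Psi|\le C_0(G)a^3+C'\mu^Na.$$
*The constants $C'$, $C_k'$ and the threshold for $\mu$ depend only on $K$, $N$ and the $A_k$.*

*Proof.* Let $\psi$ be one of the phases $\varphi_j$, $2\varphi_j$, $\varphi_j\pm\varphi_i$. For complex amplitudes $h,\sigma$ we have
$$L(ahe^{i\lambda\psi})-d(\lambda^{-1}a\sigma e^{i\lambda\psi})=ae^{i\lambda\psi}(\mathcal M_\psi-\mu\mathcal D)(h,\sigma),$$
where
$$\mathcal M_\psi(h,\sigma)=Lh-i\,d\psi\wedge\sigma,\qquad \mathcal D(h,\sigma)=\ell\,(d\sigma+d\log a\wedge\sigma).$$
The operator $\mathcal D$ preserves slow sections. By (1), $\mathcal M_\psi$ has a smooth right inverse near the corresponding support in $\mathcal R$. A Neumann series with $N$ terms now gives two facts.

(i) For slow $f$ supported there, we can solve $(\mathcal M_\psi-\mu\mathcal D)(h,\sigma)=f+O(\mu^N)$ with slow $h,\sigma$.

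(ii) A slow section of $\ker\mathcal M_\psi$ supported there can be corrected, by $\mu$ times a slow section, to a solution of $(\mathcal M_\psi-\mu\mathcal D)(h,\sigma)=O(\mu^N)$.

Both operations are linear differential operators in $\ell\nabla$ with slow coefficients, so they do not enlarge supports.

Since $d\varphi_j$ divides $LH_j$, the tensor $H_j$ is the first component of a section of $\ker\mathcal M_{\varphi_j}$. For slow real functions $b_j$, to be chosen, (ii) gives amplitudes $h_j=b_j\chi_jH_j+O(\mu)$. Put
$$u_1=a\operatorname{Re}\sum h_je^{i\lambda\varphi_j}.$$
Then $Lu_1$ is exact up to $O(\mu^Na)$, and
$$Q(u_1)=a^2\Big(\sum b_j^2q_j+\mu\,\mathcal N(b)+\operatorname{Re}\sum_\psi f_\psi e^{i\lambda\psi}\Big).$$
Here $\psi$ runs over $2\varphi_j$ and $\varphi_j\pm\varphi_i$, the $f_\psi$ are slow and have the corresponding supports, and $\mathcal N$ is a quadratic differential operator in $\ell\nabla$ with slow coefficients.

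Let $b^{(0)}$ solve (2), and let $b^{(m+1)}$ solve (2) with right side $r-\mu\mathcal N(b^{(m)})$. This is possible for $m<N$ if $\mu$ is small. By induction, $b^{(m+1)}-b^{(m)}$ is $\mu^{m+1}$ times a slow section. After $N$ steps we have slow $b$ and $h_0$ with
$$\sum b_j^2q_j+\mu\,\mathcal N(b)+Lh_0=r+O(\mu^N).$$
For this $b$, apply (i) to $-f_\psi$ to obtain amplitudes $h_\psi$, and set
$$u=u_1+a^2h_0+a^2\operatorname{Re}\sum h_\psi e^{i\lambda\psi}.$$
Let $\Psi$ be the sum of the accompanying potentials. Then $Lu+Q(u_1)=a^2r+d\Psi+O(\mu^Na)$, and the derivative bounds hold.

Up to $O(\mu)$, all amplitudes are pointwise expressions in $G$ and $r$. For small $\mu$ they are therefore bounded by a continuous function of $G$ alone. This bounds $u$ by $C_0(G)a$, and the remaining Taylor terms of $F(G+u)$ by $C_0(G)a^3$. ∎

**6.** Choose continuous functions $\rho>0$ and $C\ge1$ on $\mathcal R$ as follows. The closed ball $\mathbb B(G)$ of radius $\rho(G)$ about $G$ in its fibre lies in $\mathcal R$. On this ball, $C(G)$ bounds $C_0$, $1/\kappa$, $|D|$ and the Lipschitz constant of $D$.

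Let $\mathcal U$ be the space of triples $(G,\varepsilon,e)$ with $G\in\mathcal R_x$, $e\in E_x$ and
$$0<\varepsilon<\min\{(16C^2)^{-4},(\rho/2C)^2\},\qquad |e|<1/(4C).$$
Define
$$\hat F(G,\varepsilon,e)=F(G)+\varepsilon\,(D(G)+e).$$
Unlike $F$, this map can be changed in every direction, simply by changing $e$.

**Proposition 1.** *If $\sigma$ is a section of $\mathcal U$ over $M$ and $\eta=\hat F(\sigma)$ is closed, then there is a smooth section $G$ of $\mathcal G$ such that $F(G)$ is closed and cohomologous to $\eta$.*

*Proof.* (1) We first make $\varepsilon$ small and constant. Write $\sigma=(G_0,\varepsilon_0,e_0)$, evaluate $C$ and $\rho$ at $G_0(x)$, and put
$$t=\min_M\frac1{16C^2},\qquad \varepsilon_{q+1}=\varepsilon_q^{5/4}+t\min_M\varepsilon_q .$$
Then $\varepsilon_{q+1}\le\varepsilon_q/(8C^2)$. Suppose that
$$\eta+d\Phi_q=F(G_q)+\varepsilon_q(D(G_q)+e_q),\qquad G_q\in\mathbb B(G_0),\quad |e_q|<1/(4C).$$
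Apply Lemma 1 with $\ell=N=1$, $a^2=\varepsilon_q$, $r=e_q+(1-\varepsilon_{q+1}/\varepsilon_q)D(G_q)$ and very small $\mu$. We obtain the same identity for $q+1$, with
$$|G_{q+1}-G_q|\le C\varepsilon_q^{1/2},\qquad |e_{q+1}|\le2C\varepsilon_q^{1/4}+C^2\varepsilon_q^{1/2}<1/(4C).$$
The total displacement is less than $\rho$. So the induction continues, and all $G_q$ take values in one compact set $K_0\subset\mathcal R$.

Clearly $e_q\to0$. The ratios $\theta_q=\max\varepsilon_q/\min\varepsilon_q$ satisfy $\theta_{q+1}\le1+t^{-1}\theta_q\max\varepsilon_q^{1/4}$, so they tend to 1. Hence there are pairs $(G,\Phi)$, with $G$ in $K_0$, and constants $\delta>0$, such that both $\delta$ and
$$e=\delta^{-1}\big(\eta+d\Phi-F(G)\big)-D(G)$$
are as small as we wish.

(2) Fix a compact neighbourhood $K_1$ of $K_0$ and a compact neighbourhood $K\subset\mathcal R$ of $K_1$. We use smoothing operators $S_\ell$ as in [N2], which satisfy, for $j\le k$,
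$$\|S_\ell v\|_k\le C_{jk}\,\ell^{j-k}\|v\|_j,\qquad \|v-S_\ell v\|_j\le C_{jk}\,\ell^{k-j}\|v\|_k .$$
Choose $\kappa_0>0$ so that $\|e\|_0\le\kappa_0$ implies $\|S_\ell e\|_0\le\frac14\min_K\kappa$. Say that $(G,\Phi)$ has *type* $(\delta,B,N)$, where $B\ge1$, if
$$\|e\|_0\le\kappa_0,\qquad \|G\|_k+\|\Phi\|_{k+1}\le B^k\quad(1\le k\le N).$$

We claim that for each $N$ there is $\delta(N)>0$ with the following property. *A pair of type $(\delta,B,N)$, with $\delta\le\delta(N)$ and $G$ in $K_1$, can be replaced by a pair $(G',\Phi')$ of type $(\delta^{5/4},B\delta^{-4/N},N+1)$ with $\|G'-G\|_0\le\delta^{1/3}$.*

Take $\ell=B^{-1}\delta^{2/N}$ and $\tilde G=S_\ell G$. In this paragraph constants depend on $N$ but not on $B$ or $\delta$. The sections $G-\tilde G$ and $d(\Phi-S_\ell\Phi)$ are $O(\delta^2)$. Since $\|e\|_N=O(\delta^{-1}B^N)$, we also have $e-S_\ell e=O(\delta)$. Put $r=S_\ell e+(1-\delta^{1/4})D(\tilde G)$. Then $\tilde G$ and $r$ are slow, and
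$$\eta+dS_\ell\Phi=F(\tilde G)+\delta r+\delta^{5/4}D(\tilde G)+O(\delta^2).$$
Apply Lemma 1 with $a=\delta^{1/2}$ and $\mu=\delta^{1/N}$, and set $G'=\tilde G+u$, $\Phi'=S_\ell\Phi+\Psi$. We get
$$\eta+d\Phi'=F(G')+\delta^{5/4}D(G')+O(\delta^{3/2}),\qquad G'-G=O(\delta^{1/2}).$$
Moreover $\|G'\|_k+\|\Phi'\|_{k+1}=O(\lambda^k)$ for $1\le k\le N+1$, where $\lambda=B\delta^{-3/N}$. For small $\delta$ the spare powers of $\delta$ absorb the constants, and the claim follows.

(3) By (1) we can start with $N=1$, very small $\delta$ and some $B$. Apply the claim repeatedly, increasing $N$ by one whenever the new $\delta$ is at most $\delta(N+1)$. Since $\sum\delta_q^{1/3}$ is small, the resulting sections, again denoted $G_q$, stay in $K_1$. The numbers $\log(1/\delta_q)$ grow geometrically and $N_q\to\infty$. Therefore $B_q=\delta_q^{-o(1)}$. Once $N_q\ge2k$, interpolation between $C^0$ and $C^{2k}$ gives
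$$\|G_{q+1}-G_q\|_k\le C_k\,\delta_q^{1/6}B_{q+1}^k,$$
which is summable. So $G_q$ converges in $C^\infty$ to a section $G$. The smooth form $F(G)$ is a uniform limit of closed forms cohomologous to $\eta$, and so is itself such a form. ∎

## Channels

**7.** Let $O$ be a chart with coordinates $(z,y)\in\mathbb R^p\times\mathbb R^{n-p}$, and put $\tau=dy_1\wedge\dots\wedge dy_{n-p}$.

**Definition.** A *channel* with direction $\tau$ is a smooth family $G_s$, $s\ge0$, of sections of $\mathcal R$ over $O$ such that:

(a) $dy_1$ is non-characteristic at every $G_s(x)$;

(b) $dy_1\wedge F(G_s)$ is independent of $s$;

(c) $F(G_s)/\varrho(s)\to\phi\,\tau$ locally uniformly as $s\to\infty$, for some numbers $\varrho(s)\to\infty$ and some smooth function $\phi>0$.

**Lemma 2.** *Suppose that any two sections of $\mathcal R$ over an open set are homotopic. Let $\tau$ be the direction of a channel over $O$, and let $f\ge0$ be smooth with compact support in $O$. For every section $\sigma$ of $\mathcal U$ there is a section $\sigma'$ such that $\hat F(\sigma')-\hat F(\sigma)-f\tau$ is exact.*

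*Proof.* Shrink $O$ to a relatively compact neighbourhood of $\operatorname{supp}f$. We write $\equiv$ for equality up to the differential of a form compactly supported in $O$. By *absorbing* a small form $\nu$ we mean replacing $e$ by $e+\nu/\varepsilon$, which adds $\nu$ to $\hat F$. On a compact subset of $\mathcal U$, all sufficiently small $\nu$ can be absorbed.

(1) By (a), the map $G\mapsto dy_1\wedge F(G)$ is a submersion onto $dy_1\wedge E$ along the channel. If $\varepsilon(s)>0$ is small enough, the implicit function theorem gives sections $\gamma_s=(G_s',\varepsilon(s),0)$ of $\mathcal U$ with
$$dy_1\wedge\hat F(\gamma_s)=dy_1\wedge F(G_s),\qquad |\hat F(\gamma_s)-F(G_s)|\le1.$$
So $R_s=\hat F(\gamma_s)-\hat F(\gamma_0)$ is divisible by $dy_1$, and $R_s/\varrho(s)\to\phi\tau$.

The fibres of $\mathcal U\to\mathcal R$ are convex, so there is a homotopy $\sigma^t$ over $O$ from $\sigma^0=\sigma$ to $\sigma^1=\gamma_0$. Choose a cutoff $\chi\in C_c^\infty(O)$ with values in $[0,1]$, equal to 1 near $\operatorname{supp}f$. Choose $c_0>0$ so that forms of norm at most $c_0$ can be absorbed at all points $\sigma^t(x)$, $x\in\operatorname{supp}\chi$.

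(2) We now change $\sigma$ to $\gamma_0$ near a fine family of parallel $p$-planes. Let $\zeta(y)\in[0,1]$ be $\mathbb Z^{n-p}$-periodic, equal to 1 near the lattice and supported within distance $1/4$ of it. Taking $\zeta$ to be a slowly varying function of $\log|y|$ near each lattice point, we can make $\operatorname{dist}(y,\mathbb Z^{n-p})\,|\nabla\zeta|$ as small as we wish. For small $h>0$ put
$$\sigma_1=\sigma^{\chi\zeta(y/h)},\qquad \nu=\hat F(\sigma_1)-\hat F(\sigma).$$
Since $n-p>p$, every monomial of $\nu$ contains some $dy_i$. So $\nu=\sum dy_i\wedge\nu^{(i)}$, with $\nu^{(i)}$ depending linearly on $\nu$. Let $\hat y$ be the displacement of $y$ from the nearest point of $h\mathbb Z^{n-p}$. The form $\sum\hat y_i\nu^{(i)}$ is smooth, and its differential is $\nu+\sum\hat y_i\,d\nu^{(i)}$. It follows that
$$\hat F(\sigma_1)\equiv\hat F(\sigma)+\nu_1+O(h),$$
where $\nu_1$ vanishes wherever $(\nabla\zeta)(y/h)$ does. We fix $\zeta$ so that $|\nu_1|\le c_0$ for all $h$.

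Choose a periodic function $m\ge0$ of mean 1, supported in the interior of $\{\zeta=1\}$, and put $T=f\,m(y/h)$. The form $(m-1)\tau$ is exact on the torus, so
$$T\tau\equiv f\tau+O(h).$$
The function $T$ is bounded independently of $h$, and $\sigma_1=\gamma_0$ near its support.

(3) Fix $S$, independent of $h$, so large that the function $\vartheta=T/(\phi\varrho(S))$ satisfies
$$\vartheta<1/4,\qquad |\vartheta R_S-T\tau|<c_0/8.$$
Choose a smooth $s(x,\theta)\in[0,S]$, of period 1 in $\theta$, which vanishes for $\theta\in[0,\frac12]$ and for $x$ outside $\operatorname{supp}T$. Take it close in $L^1(d\theta)$, uniformly in $x$, to $S$ times the indicator function of an interval of length $\vartheta(x)$. Then
$$\nu_2=T\tau-\int_0^1R_{s(x,\theta)}\,d\theta$$
has norm less than $c_0/4$. Let $w(\theta)\in[0,3]$ be periodic, of mean 1, and supported in $(0,\frac12)$ modulo 1. The form $R_{s(x,\theta)}+w(\theta)\nu_2-T\tau$ is divisible by $dy_1$ and has mean zero in $\theta$. So it equals $dy_1\wedge\partial_\theta Y$ for a periodic $Y$. Differentiating $\lambda^{-1}Y(x,\lambda y_1)$ gives
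$$R_{s(x,\lambda y_1)}+w(\lambda y_1)\nu_2\equiv T\tau+O(1/\lambda).$$

Put $\sigma_2=\gamma_{s(x,\lambda y_1)}$ on $\operatorname{supp}T$, and $\sigma_2=\sigma_1$ elsewhere. The form $w(\lambda y_1)\nu_2-\nu_1$ has norm at most $c_0$, and it is non-zero only where $\sigma_2$ lies on the homotopy $\sigma^t$. Absorb it. The resulting section $\sigma_3$ takes values in a compact subset of $\mathcal U$ independent of $h$ and $\lambda$, and
$$\hat F(\sigma_3)\equiv\hat F(\sigma)+f\tau+O(h)+O(1/\lambda).$$
Choose $h$ small, then $\lambda$ large, and absorb the remaining error. ∎

**8.** The two constructions combine into a criterion.

**Proposition 2.** *Let $n>2p$ and let $\mathcal R$ be an open set of regular points. Assume that:*

(A) *no non-zero covector divides $\omega$ at any point;*

(B) *$\mathcal R$ has a section over $M$, and any two sections over an open set are homotopic;*

(C) *for each $x$, the planes $\ker\tau$ of channels defined near $x$ are dense among the $p$-planes in $T_xM$.*

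*Then every class $c$ with $\int_M[\omega]\cup c>0$ is represented by some $*_g\omega$.*

*Proof.* Represent $c$ by $\eta_0$, and write $\omega\wedge\eta_0=\Omega+d\theta$, where $\Omega$ is a positive volume form. By (A) and duality, multiplication by $\omega$ maps $\Lambda^{n-p-1}T^*M$ onto $\Lambda^{n-1}T^*M$. So $\theta=\omega\wedge\theta'$ for some $\theta'$, and $\eta=\eta_0-(-1)^pd\theta'$ satisfies $\omega\wedge\eta>0$.

Choose a section $\sigma$ of $\mathcal U$. Since $F$ is homogeneous, we may multiply $\eta$ by a large constant and assume that $\omega\wedge(\eta-\hat F(\sigma))>0$.

Fix $x$. Each channel direction satisfies $\omega\wedge\tau\ge0$, by (c). Suppose that a $p$-form $\beta$ is non-negative on all of them. By (C), $\beta(P)\omega(P)\ge0$ for every decomposable $P=v_1\wedge\dots\wedge v_p$. Two linear forms with non-negative product are proportional. So the ratio $\beta(P)/\omega(P)$, where defined, is unchanged when one $v_i$ varies. It is therefore locally constant, and $\beta$ is a non-negative multiple of $\omega$. By duality, the convex cone spanned by the channel directions has interior $\{\pi:\omega\wedge\pi>0\}$.

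Near $x$, the form $\eta-\hat F(\sigma)$ is thus a combination of finitely many channel directions with smooth positive coefficients. A partition of unity gives a finite sum $\eta-\hat F(\sigma)=\sum f_i\tau_i$, with each term as in Lemma 2. Applying that lemma to the terms in turn, we obtain a section $\sigma'$ with $\hat F(\sigma')-\eta$ exact. Proposition 1 finishes the proof. ∎

## Generic three-forms

**9.** In Sections 9 and 10, $V=\mathbb C^n$ with its standard symmetric bilinear form, $n\ge19$, and $\omega\in\Lambda^3V$. Symmetric matrices act on $\Lambda^3V$ as derivations. At the standard metric we have $LH=H\cdot\omega$, so
$$W=\{\beta:\langle H\cdot\beta,\omega\rangle=0\text{ for all symmetric }H\}.$$
Let $\operatorname{Ch}(\omega)\subset V$ be the closed cone of complex characteristic vectors. For $\xi\ne0$ put
$$A_\xi(\omega)=\{\beta\in\xi\wedge\Lambda^2V:\ \langle H\cdot\beta,\omega\rangle=0\text{ for all symmetric $H$ with }H\xi\in\mathbb C\xi\}.$$
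This space contains $W\cap(\xi\wedge\Lambda^2V)$. It depends only on the restriction of the functional $\omega$ to $\xi\wedge\Lambda^2V$, and its dimension is upper semicontinuous in $(\xi,\omega)$.

If $\omega$ and $\xi$ are real, regard $a=\iota_\xi\omega$ as a skew operator on $\xi^\perp$. Then $A_\xi(\omega)=\{\xi\wedge b:ab+ba=0\}$. Diagonalizing $a$ gives
$$\dim A_\xi(\omega)=\binom{k_0}2+\sum_{\lambda>0} k_\lambda(k_\lambda-1),\tag{3}$$
where $k_\lambda$ is the multiplicity of the eigenvalue $i\lambda$.

**Lemma 3.** *Let $\omega$ be real. Suppose that $\operatorname{Ch}(\omega)$ has codimension at least 3, and that $\dim A_\xi(\omega)\le1$ for some $\xi$. Then the standard metric is regular, and $\iota_\xi\omega$ has the maximal rank $2\lfloor(n-1)/2\rfloor$ for general $\xi$.*

*Proof.* First, $A_\xi(\omega)=0$ for general $\xi$. Otherwise (3) shows that $\iota_\xi\omega$ has a three-dimensional kernel $\langle\xi,v_1,v_2\rangle$ on an open set of real $\xi$. Differentiating $\omega(\xi,v_1(\xi),\cdot)=0$ and evaluating on $v_2$ gives $\omega(\cdot,v_1,v_2)=0$. Then $\xi\wedge v_1\wedge v_2\in W$, so all these $\xi$ are characteristic, a contradiction. The statement about the rank now follows from (3).

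Let $\beta\in W$, and suppose that $Q_\beta=\langle Q,\beta\rangle$ vanishes on all waves. We must show that $\beta=0$.

On $\mathbb P=\mathbb P(V)$ let $\mathcal Q=V/\mathcal O(-1)$, and let $\mathcal F=\Lambda^2\mathcal Q\otimes\mathcal O(-1)$ be the bundle with fibres $\xi\wedge\Lambda^2V$. Let $X\subset\mathbb P$ be the non-characteristic set, and let $U$ be the dual of the space of symmetric matrices. Over $X$, the transpose of $L$ embeds $\mathcal F$ as a subbundle of the trivial bundle $U$. Its annihilator is the bundle of complex waves, in which the real waves are Zariski dense. Hence $Q_\beta$ is a section over $X$ of the subbundle $\mathcal F\cdot U\subset S^2U$. There is an exact sequence
$$0\to\Lambda^2\mathcal F\to\mathcal F\otimes U\to\mathcal F\cdot U\to0.$$

By Bott's theorem [Bo], the bundle $S_\alpha\mathcal Q\otimes\mathcal O(-k)$ has no cohomology on $\mathbb P$ if $(\alpha_1,\dots,\alpha_{n-1},k)+(n-1,\dots,1,0)$ has a repeated entry. Here $S_\alpha$ is the Schur functor. This applies to $\mathcal F$ and to $\Lambda^2\mathcal F=S_{(2,1,1)}\mathcal Q\otimes\mathcal O(-2)$. Removing a closed set of codimension at least 3 from a smooth variety does not change $H^0$ or $H^1$ of a vector bundle [Gr]. Therefore $H^0(X,\mathcal F\cdot U)=0$, and $Q_\beta=0$.

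For orthonormal $\xi,v$ we have
$$Q_\beta(\xi\otimes\xi+v\otimes v)=\langle\iota_v\iota_\xi\omega,\iota_v\iota_\xi\beta\rangle.$$
Since this vanishes for all $v$, the operator $\iota_\xi\beta$ anticommutes with $\iota_\xi\omega$. So $\iota_\xi\beta=0$ for general $\xi$, and $\beta=0$. ∎

**10.** We will need Lemma 3 at every point of $M$ and along paths of metrics. The exceptional set must therefore have codimension at least $n+2$.

**Lemma 4.** *Let $Z\subset\Lambda^3V$ consist of the forms which violate one of the two algebraic hypotheses of Lemma 3, or are divisible by a vector. Then $Z$ is a closed $O(n)$-invariant subvariety of codimension at least $2n-17$.*

*Proof.* Closedness follows from semicontinuity of fibre dimension for projective maps. The divisible forms have dimension at most $\binom n2$ and may be ignored.

(1) *For fixed $\xi$, the condition $\dim A_\xi(\omega)\ge k$ has codimension at least $k$.*

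If $H\xi=t\xi$, then $H\cdot(\xi\wedge b)=\xi\wedge(H+t/2)\cdot b$. The operators $H+t/2$ form a subspace $\mathfrak u\subset\operatorname{End}(V/\xi)$. If $\xi$ is not null, $\mathfrak u$ consists of all symmetric operators. If $\xi$ is null, it consists of all operators which preserve the hyperplane $\xi^\perp/\xi$ and are symmetric on it. In both cases conjugation by diagonal matrices degenerates $\mathfrak u$ to the space $\mathfrak b$ of triangular matrices.

The triangular group has finitely many orbits on skew forms. So the set $\{(a,b):a\perp\mathfrak b\cdot b\}$, which is the union of their conormal bundles, has dimension $\binom{n-1}2$. By semicontinuity, the cone $\{(a,b):a\perp\mathfrak u\cdot b\}$ has at most this dimension. Its fibres over $a$ are the spaces $A_\xi$, and (1) follows.

(2) *For $e\le2$, let $Y_e$ be the set of $\omega$ for which $\{\xi:\dim A_\xi(\omega)\ge e+2\}$ has codimension at most $e$. Then $Y_e$ has codimension at least $2n-9$.*

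Let $Y$ be a component of $Y_e$. The variety $\{(\omega,[\xi])\in Y\times\mathbb P:\dim A_\xi(\omega)\ge e+2\}$ has a component which dominates $Y$ and has dimension at least $\dim Y+n-1-e$. At a general point $(\omega,[\xi])$ of this component, its fibre over $[\xi]$ is smooth and has codimension at most $e$ in $Y$. By (1), restriction to $\xi\wedge\Lambda^2V$ maps the tangent space of this fibre to a subspace of codimension at least $e+2$. So it maps $T_\omega Y$ to a subspace of codimension at least 2.

Thus, for general $\omega\in Y$, the conormal space $N=(T_\omega Y)^\perp$ has the following property:
$$\dim\big(N\cap(\xi\wedge\Lambda^2V)\big)\ge2\quad\text{on a set of $[\xi]$ of dimension at least }n-3.$$
This property is closed and $GL(V)$-invariant. By the Borel fixed point theorem, it is shared by a Borel-fixed subspace of the same dimension. Such a subspace is spanned by monomials and is stable under lowering indices. Its set of $[\xi]$ is closed and Borel-invariant, so it contains $[e_{n-2}]$. Hence two of its monomials involve $e_{n-2}$. Lowering indices, we see that it contains $e_1\wedge e_2\wedge e_l$ for $3\le l\le n-2$ and $e_1\wedge e_3\wedge e_l$ for $4\le l\le n-2$. So $\dim N\ge2n-9$.

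(3) The forms with $\dim A_\xi(\omega)\ge2$ for all $\xi$ make up $Y_0$. It remains to treat the forms $\omega\notin Y_2$ with $\dim\operatorname{Ch}(\omega)\ge n-2$.

For such $\omega$, choose an irreducible family of pairs $(\xi,[\beta])$, with $0\ne\beta=\xi\wedge b\in W$, whose projection to $V$ has dimension at least $n-2$. Two general members $(\xi_i,[\beta_i])$, $i=1,2$, satisfy:

* $\dim A_{\xi_i}(\omega)\le3$, since $\omega\notin Y_2$;
* the plane spanned by $\xi_1,\xi_2$ is non-degenerate, since otherwise the bilinear form would have rank at most one on the span of the projection;
* $\xi_2\wedge\beta_1\ne0$ and $\xi_1\wedge\beta_2\ne0$, since the divisors of a non-zero 3-form span at most three dimensions.

We show that, for fixed $\xi_1,\xi_2$, the forms $\omega$ admitting such $\beta_1,\beta_2$ have codimension at least $2n-13$. This proves the lemma, because the pair $(\xi_1,\xi_2)$ has $2n$ parameters, while each $\omega$ under consideration occurs for a family of pairs of dimension at least $2n-4$.

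Let $\bar V=V/(\mathbb C\xi_1+\mathbb C\xi_2)$, with its non-degenerate form. Write $\beta_i=\xi_i\wedge b_i$, and let $\bar b_i\ne0$ be the image of $b_i$ in $\Lambda^2\bar V$. We need three estimates:
$$\dim(\bar V\wedge\bar b_1)\ge n-4,\qquad \dim(S^2\bar V\cdot\bar b_1)\ge2n-8,$$
$$\dim(\bar V\wedge\bar b_1+\bar V\wedge\bar b_2)\ge2n-9\quad\text{if }\bar b_1,\bar b_2\text{ are independent}.$$
By semicontinuity it suffices to check them on closed orbits. The first and third are immediate for $e_1\wedge e_2$ and $e_1\wedge e_3$. For the second, the closed orbit of the orthogonal group consists of decomposable forms $v\wedge v'$. The pairs $(Hv,Hv')$ fill a hyperplane, and the map $(x,x')\mapsto x\wedge v'+v\wedge x'$ has rank $2n-7$. This gives the estimate.

Put $F_1=\xi_1\wedge\Lambda^2V$ and $F_2=F_1+\xi_2\wedge\Lambda^2V$, so that $F_2/F_1\cong\Lambda^2\bar V$ and $\Lambda^3V/F_2\cong\Lambda^3\bar V$. We choose the functional $\omega$ first on $F_1$, then on $F_2$, and then on $\Lambda^3V$. Modulo $F_2$ we have $H\cdot\beta_i=H\xi_i\wedge\bar b_i$, and $H\xi_i$ is an arbitrary vector.

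Suppose that $\bar b_1,\bar b_2$ are independent. Given $\omega|_{F_2}$, each $[\beta_i]\in\mathbb PA_{\xi_i}$ has at most two parameters. Once these are fixed, the conditions $\beta_i\in W$ impose at least $2n-9$ independent affine equations on the last extension. The codimension is at least $2n-13$.

Suppose instead that $\bar b_2=\bar b_1$, after scaling. Given $\omega|_{F_1}$, the point $[\beta_1]$ has at most two parameters, and $\beta_2=\xi_2\wedge(b_1+\xi_1\wedge v)$ has $n-2$ more. If $H\xi_1=H\xi_2=0$, then $H\cdot\beta_2$ lies in $F_2$ and projects to $H\cdot\bar b_1$ in $F_2/F_1$. This imposes at least $2n-8$ equations on the extension to $F_2$. The condition $\beta_1\in W$ imposes at least $n-4$ on the last extension. The codimension is at least $(2n-8)+(n-4)-n=2n-12$. ∎

## Proof of Theorem 1

**11.** Since $n\ge19$, the set $Z_{\mathbb R}$ of real points of $Z$ has codimension at least $n+2$. Let $\mathcal B$ be the frame bundle of $M$, and let $\hat\omega:\mathcal B\to\Lambda^3\mathbb R^n$ record the components of $\omega$. Write a frame as $(u,v_1,w_1,\dots,v_r,w_r)$, where $r=\lfloor(n-1)/2\rfloor$, with one more vector if $n$ is even. Call it *adapted* if, in the dual frame,
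$$\iota_u\omega=\sum\lambda_j\,v^j\wedge w^j,\qquad 0<\lambda_1<\dots<\lambda_r.$$
This means that $\hat\omega$ lies in a certain open subset $\mathcal A$ of a linear subspace.

The action map $O(n-1)\times\mathcal A\to\Lambda^3\mathbb R^n$ is a submersion, because the $\lambda_j$ are distinct and non-zero. So the adapted frames form a submanifold of $\mathcal B$, and $Z_{\mathbb R}\cap\mathcal A$ has codimension at least $n+2$ in $\mathcal A$.

Let $g_s$ replace $(v_j,w_j)$ by $(e^sv_j,e^{-s}w_j)$ for $j=1,2,3$. It preserves adapted frames and acts on $\mathcal A$. The semialgebraic set
$$\mathcal A'=\{\alpha\in\mathcal A:\ g_s\alpha\in Z_{\mathbb R}\text{ for some }s\ge0\}$$
has codimension at least $n+1$ in $\mathcal A$.

Our genericity condition is that $\hat\omega$ be transverse to the strata of $\mathcal A'$ and to those of an $O(n)$-invariant stratification of $Z_{\mathbb R}$. A finite-dimensional space of exact forms spans every fibre of $\Lambda^3T^*M$. By the transversality theorem the condition is therefore generic, also within each cohomology class.

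Let $\mathcal R$ consist of those $G$ whose orthonormal frames satisfy $\hat\omega\notin Z_{\mathbb R}$. Its points are regular by Lemma 3. Its complement is closed and is a finite union of submanifolds of codimension at least $n+2$. General position gives (B). In particular $\mathcal R$ meets every fibre. So (A) holds, and at each point $\iota_u\omega$ has maximal rank for some $u$.

It remains to prove (C). Fix $x$, and a vector $u$ for which $a=\iota_u\omega$ has maximal rank. A 3-form which vanishes on all $a$-isotropic 3-planes meeting $\ker a$ trivially has the form $\alpha\wedge a$. This follows from the Lefschetz decomposition on $T_xM/\ker a$. By (A), there is thus such a plane $P$ with $\omega|_P\ne0$.

Now consider all pairs $(P,u)$ with $\omega|_P\ne0$ and $(\iota_u\omega)|_P=0$. The three equations on $u$ are independent, and their solution space is complementary to $P$. So these pairs form a vector bundle over a Zariski open part of the Grassmannian. The further conditions that $\iota_u\omega$ have maximal rank and that $P$ meet its kernel trivially are Zariski open, and we have just seen that they can be met. When they hold, a basis $v_1,v_2,v_3$ of $P$ extends, together with $u$, to an adapted frame. Hence a dense set of planes $P\subset T_xM$ arises from the manifold $\mathcal B'$ of adapted frames with $\omega(v_1,v_2,v_3)\ne0$.

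Work in a chart about $x$. Send a frame in $\mathcal B'$ to the triple consisting of its base point, the plane $P$ spanned by $v_1,v_2,v_3$, and the covector $\xi$ dual to $u$. This is a submersion to the manifold of triples with $\xi|_P=0$. Indeed, for a nearby triple we can solve $(\iota_u\omega)|_P=0$, $\xi(u)=1$ smoothly, and then complete the frame in $\ker\xi$ by the symplectic Gram–Schmidt process.

So near any of its points over $x$, the manifold $\mathcal B'$ is a product $O\times\Theta$, where $O$ is a neighbourhood of $x$, and $P$ and $\xi$ are constant on each slice $O\times\{\theta\}$. The frames with $\hat\omega\in\mathcal A'$ have codimension at least $n+1$, so almost every slice misses them.

Take such a slice, and let $G_s$ be the section whose orthonormal frame is obtained from it by applying $g_s$. Then $G_s\in\mathcal R$ for all $s\ge0$. Choose linear coordinates with $P=\ker\tau$, $\xi=dy_1$ and $\omega\wedge\tau>0$. Formula (3) gives $A_\xi=0$ along $G_s$, which proves (a). Conditions (b) and (c) follow from
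$$\iota_\xi F(G_s)=\sum\lambda_j\,v_j\wedge w_j,\qquad e^{-6s}F(G_s)\to\omega(v_1,v_2,v_3)\,v_1\wedge v_2\wedge v_3,$$
where $F$ is viewed as a 3-vector. Thus $G_s$ is a channel. This proves (C), and Proposition 2 gives Theorem 1. ∎

## Proof of Theorem 2

**12.** We apply Proposition 2 with $\mathcal R=\mathcal G$. Condition (A) holds because $\omega$ has rank at least four, and (B) is clear.

To see that every $G$ is regular, let $A$ be the matrix of $\omega$ in an orthonormal frame. Then $LH=HA+AH$ and $Q(H)=HAH$. A form $\xi\wedge b$ lies in $W$ exactly when $(A\xi)\,b=\xi\,(Ab)$ in the symmetric algebra. If $A\xi\ne0$, then $A\xi$ is not a multiple of $\xi$, so unique factorization forces $\xi\wedge b=0$. Thus $\xi$ is non-characteristic whenever $A\xi\ne0$.

For general $v,w$, the span of $v,w,Av,Aw$ does not contain $\operatorname{im}A$. Indeed, containment would force $A$ to have rank $4<n$ and $v$ to lie in $\operatorname{im}A$. So some $\xi$ orthogonal to these four vectors has $A\xi\ne0$. The tensor $H=v\otimes w+w\otimes v$ is then a wave, and $Q(H)=-\omega(v,w)\,v\wedge w$. These elements span $E_x$, so $G$ is regular.

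For (C), take constant vector fields $v,w$ in a chart, with $\omega(v,w)>0$ at $x$. Their $\omega$-orthogonal complement is a smooth bundle near $x$, and $\omega$ does not vanish on it. Choose a section $u$ of it with $\iota_u\omega\ne0$. Choose a constant covector $\xi$ with $\xi(v)=\xi(w)=0$ and $\xi(u)>0$ near $x$, and a local section $G$ with $G\xi=u$. Put
$$G_s=G+s\,(v\otimes v+w\otimes w).$$
Since $G_s\xi=u$, the covector $\xi$ is non-characteristic. Also $\iota_\xi F(G_s)=G_s(\iota_u\omega)=G(\iota_u\omega)$, and $s^{-2}F(G_s)\to\omega(v,w)\,v\wedge w$. So this is a channel along the plane spanned by $v$ and $w$. ∎

## Proof of Theorem 3

**13.** The closed $p$-forms on $\mathbb R^n$ with homogeneous coefficients of degree $j$ form a space of dimension $\binom{j+n}{j+p}\binom{j+p-1}{p-1}$. So the space of $k$-jets of closed $p$-forms at a point has dimension
$$\binom{n-1}{p-1}\frac{k^n}{n!}+O(k^{n-1}).$$

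Fix the $k$-jet of a metric, and consider the $k$-jets of forms which are closed and co-closed to order $k-1$. The lowest homogeneous part of such a jet is closed and co-closed for a constant metric, so its coefficients are harmonic polynomials. These jets therefore form a space of dimension $O(k^{n-1})$. As the metric varies, they sweep out a semialgebraic set of dimension at most
$$\binom{n+1}2\frac{k^n}{n!}+O(k^{n-1}).$$

For $n\ge9$ and $4\le p\le n-3$ we have $\binom{n-1}{p-1}\ge\binom{n-1}3>\binom{n+1}2$. So for large $k$ this set has codimension greater than $n$. It is independent of coordinates, and every jet of a closed form is the jet of an exact form on $M$. By transversality, the $k$-jet of a generic closed form misses it at every point. ∎

## Examples

**14.** **Example 1.** Let $M$ be a principal circle bundle over a closed symplectic manifold $(X,\omega_X)$ of dimension at least four. By Theorem 2 and the Gysin sequence, the pullback of $\omega_X$ is intrinsically harmonic exactly when $[\omega_X]$ is not a multiple of the real Euler class.

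**Example 2.** The rank condition in Theorem 2 cannot be dropped. Following Volkov [V], let $X$ be the non-trivial $S^2$-bundle over $S^2$, and let $\omega$ be the pullback of the area form of the base to $X\times S^{n-4}$. It is not exact. If $*\omega$ were closed, its kernel would be a flat connection on the bundle $X\times S^{n-4}\to S^2$. The bundle would then be trivial, which is impossible since $X$ is not spin.

**Example 3.** The same argument, restricted over $S^2\times\{\mathrm{pt}\}$, applies to the 3-form $\omega\wedge d\theta$ on $X\times S^1\times S^{n-5}$. So some genericity is needed in Theorem 1.

**15. Final remarks.** The bound $n\ge19$ comes from Lemma 4 and is probably not sharp. Proposition 2 applies to 3-forms as soon as $n\ge7$.

For $n\ge19$, the only degree strictly between $1$ and $n-1$ which is not covered by Corollary 1 is $n-2$. It appears to be of a different nature. If $n$ is even and a harmonic $(n-2)$-form is non-degenerate as a bivector, then its Hodge dual is symplectic. A characterization in this degree would therefore have to take account of the existence problem for symplectic structures.

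## References

[B] G. Bande, *Some problems on intrinsically harmonic forms*, arXiv:2503.05496.

[Bo] R. Bott, *Homogeneous vector bundles*, Ann. of Math. 66 (1957), 203–248.

[C] E. Calabi, *An intrinsic characterization of harmonic one-forms*, in Global Analysis (Papers in Honor of K. Kodaira), Tokyo, 1969, 101–117.

[FKL] M. Farber, G. Katz, J. Levine, *Morse theory of harmonic forms*, Topology 37 (1998), 469–483.

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[Gr] A. Grothendieck, *Local Cohomology* (notes by R. Hartshorne), Lecture Notes in Math. 41, Springer, 1967.

[H1] K. Honda, *A note on Morse theory of harmonic 1-forms*, Topology 38 (1999), 223–233.

[H2] K. Honda, *On harmonic forms for generic metrics*, Ph.D. thesis, Princeton University, 1997.

[H3] K. Honda, *An openness theorem for harmonic 2-forms on 4-manifolds*, Illinois J. Math. 44 (2000), no. 3.

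[IL] D. Inauen, M. Lewicka, *The Monge–Ampère system in dimension two is fully flexible in codimension two*, arXiv:2504.03582.

[K] A. Källén, *Isometric embedding of a smooth compact manifold with a metric of low regularity*, Ark. Mat. 16 (1978), 29–50.

[M] L. H. Mayther, *Relative h-principles for closed stable forms*, arXiv:2309.08721.

[N1] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.

[N2] J. Nash, *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956), 20–63.

[V] E. Volkov, *Characterization of intrinsically harmonic forms*, J. Topol. 1 (2008), 643–650.
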